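# Hall products on Donaldson–Thomas categories of local surfaces: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda proved that the categorified Hall product of a surface $S$ descends to the Donaldson–Thomas categories of the threefold $\mathrm{Tot}(\omega_S)$. We prove this directly from the definition of singular support, using the chain rule, the Nullstellensatz and Serre duality. The same two lemmas give his action on Pandharipande–Thomas categories. We also give a short proof of his commutator formula and remove its restriction to perfect classes.

## 1. Introduction

Let $S$ be a smooth projective complex surface with canonical bundle $\omega$, and let $\pi:X\to S$ be the total space of $\omega$. Let $\mathfrak M(v)$ be the derived stack of coherent sheaves on $S$ of numerical class $v$. Let $\mathfrak M^{\rm ext}$ be the derived stack of exact sequences
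$$F_\bullet:\quad 0\to F_1\xrightarrow{\ i\ }F_2\xrightarrow{\ j\ }F_3\to0,\qquad [F_k]=v_k,$$
with its maps $f_k:\mathfrak M^{\rm ext}\to\mathfrak M(v_k)$. By Porta and Sala [PS], these stacks are quasi-smooth, $(f_1,f_3)$ is quasi-smooth, and $f_2$ is proper. Their Hall product on bounded coherent complexes is
$$\mathcal E_1*\mathcal E_3=f_{2*}(f_1^*\mathcal E_1\otimes f_3^*\mathcal E_3).\tag{1}$$
It is associative: by base change, both triple products are computed on the stack of flags $F\subset F'\subset F''$.

Fix $\sigma=B+\sqrt{-1}H\in\mathrm{NS}(S)_{\mathbb C}$ with $H$ ample. Semistability of a compactly supported sheaf $E$ on $X$ means Gieseker semistability for the Hilbert polynomial $P_E(m)=\chi(\pi_*E\otimes\mathcal O(mH-B))$. The category $\mathcal{DT}(v)$, recalled in §2, is obtained by killing the complexes whose singular support contains no semistable sheaf. Let $N(S)_{\bar\chi}$ consist of $0$ and the classes with reduced Hilbert polynomial $\bar\chi$.

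**Theorem A** ([T1, Theorem 1.1]). *For $v_1,v_2,v_3\in N(S)_{\bar\chi}$ with $v_2=v_1+v_3$, the product (1) descends to a functor*
$$\mathcal{DT}(v_1)\times\mathcal{DT}(v_3)\to\mathcal{DT}(v_2).$$
*These functors make $\bigoplus_{v\in N(S)_{\bar\chi}}K(\mathcal{DT}(v))$ an associative algebra.*

**Earlier work.** Toda's proof is the only one I know, and his monograph [T2] refers to it. It rests on two theorems of Arinkin and Gaitsgory [AG], which bound the singular supports of pull-backs and push-forwards of ind-coherent sheaves. Toda composes these bounds by means of a $(-2)$-shifted conormal stack. He computes a relative cotangent complex to identify this stack with the stack of exact sequences on $X$, and then matches their evaluation maps. For stable pairs he repeats the identification, using exact sequences of D0–D2–D6 bound states and a tilted heart on $S$.

**What is new.**

1. The proof of Theorem A in §3 needs neither the functoriality theorems nor the identification of stacks. Lemma 1 treats the whole correspondence in one step, by differentiating a matrix and applying the Nullstellensatz. Lemma 2 replaces the conormal stack by two explicit Ext classes.
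2. The action on PT categories [T1, Theorem 1.2] follows from the same lemmas, with no second computation (§4).
3. Toda proves his commutator formula [T1, Theorem 1.3] only for classes of perfect complexes. We prove it for all classes (§5), which to my knowledge is new. The key step, Lemma 3, pushes forward to the source of a correspondence instead of its target.

The statement of Lemma 1 could also be deduced from [AG], where naturality of cohomology operators is likewise the underlying idea. The operators go back to Gulliksen and Eisenbud. In §5, the projectivizations and the final formal calculation are due to Neguţ [N1] and were adapted to pairs by Toda. The stack of squares used there is a version of a space introduced by Neguţ [N2] and used for commutators by Zhao [Z].

We use only definitions from [T1]. From [T2] we use only the construction of the categories. Sections 4 and 5 are not needed for Theorem A.

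## 2. Definitions

Points are $\mathbb C$-points, functors are derived, and proper maps are schematic. A *chart* of a quasi-smooth stack $\mathfrak N$ is a smooth map $\operatorname{Spec}A\to\mathfrak N$, where $A$ is the Koszul algebra of a section of a vector bundle on a smooth affine scheme.

Our stacks are covered by open substacks $[T/GL_n]$ with $T$ a derived scheme, obtained by framing $H^0(F(m))$ for $m\gg0$. Since $GL_n$-torsors are Zariski-locally trivial, any map from a derived scheme to such a stack lifts Zariski-locally to a chart.

**Singular support.** Put $\mathrm{Ob}_x=H^1(\mathbb T_{\mathfrak N}|_x)$. Smooth maps induce isomorphisms on these spaces. The points of $\operatorname{Sing}\mathfrak N=t_0(\Omega_{\mathfrak N}[-1])$ are the pairs $(x,\eta)$ with $\eta\in\mathrm{Ob}_x^\vee$. Over a chart, $\operatorname{Sing}\mathfrak N$ is the spectrum of
$$R_A=\operatorname{Sym}_{H^0A}H^1(\mathbb T_A).$$

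A class in $H^1(\mathbb T_A)$ is represented by a closed derivation $\theta$ of degree $1$. Viewing $\theta$ as a Hochschild cochain gives the canonical map $R_A\to HH^{2*}(A)$. Through it, $R_A$ acts naturally on every object of $D(A)$.

Concretely, a *$\theta$-connection* on a semi-free $A$-module $M$ is a degree $1$ map $\nabla:M\to M$ with
$$\nabla(am)=\theta(a)m+(-1)^{|a|}a\nabla m.$$
Then $\theta$ acts by the $A$-linear chain map
$$[d,\nabla]:M\to M[2].$$
Indeed, the Hochschild class is that of the bimodule extension of $A$ by $A[1]$ twisted by $\theta$. After tensoring with $M$, the connection gives a graded splitting, and $[d,\nabla]$ is the connecting map. This is the usual formula for the Atiyah class [BF]; an overall sign does not affect conical supports. If $\nabla$ kills a basis, then $[d,\nabla]$ is obtained by applying $\theta$ to the matrix of $d$.

The *singular support* of $M\in D^b_{\rm coh}(A)$ is the support of the $R_A$-algebra $\operatorname{Ext}^{2*}(M,M)$. Equivalently, it is the zero set of the ideal of elements that act as zero on $M$.

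For a conical open set $W\subset\operatorname{Sing}\mathfrak N$, let $\mathcal C(W)\subset D^b_{\rm coh}(\mathfrak N)$ consist of the objects whose singular support misses $W$ on every chart. Thus an object lies in $\mathcal C(W)$ if and only if, on every chart, each homogeneous $g\in R_A$ that vanishes outside $W$ acts nilpotently on it. Put
$$D(\mathfrak N,W)=D^b_{\rm coh}(\mathfrak N)/\mathcal C(W).$$

**DT categories.** The tangent complex of a moduli stack of objects at $F$ is $\operatorname{RHom}(F,F)[1]$ [TV]. This identification comes from identifying loops at $F$ with automorphisms of $F$, so it is natural for dg functors. Hence
$$\mathrm{Ob}_F=\operatorname{Ext}^2(F,F),\qquad \mathrm{Ob}_{F_\bullet}=\operatorname{Hom}(F_\bullet,F_\bullet[2]).\tag{2}$$
The second group is taken in the dg category of cofibre sequences, and $df_k$ takes the $k$-th component.

Serre duality, with the pairing $\operatorname{tr}(\phi a)$, identifies $\mathrm{Ob}_F^\vee$ with the space of *Higgs fields* $\phi:F\to F\otimes\omega$. A pair $(F,\phi)$ is a compactly supported sheaf on $X$. The semistable ones form a conical open set $W^{\rm ss}$, and
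$$\mathcal{DT}(v)=D(\mathfrak M(v)^{\rm fin},W^{\rm ss}).$$
Here and below, "fin" denotes a finite type open substack containing the image of the conical open set. Restriction between two such choices is an equivalence [T2], so we may enlarge it freely.

## 3. Proof of Theorem A

Let $f_k:\mathfrak Y\to\mathfrak N_k$, for $k=1,2,3$, be maps of quasi-smooth stacks as in §2. Call covectors $\eta_k\in\mathrm{Ob}_{f_k(y)}^\vee$ *compatible at $y$* if
$$\eta_2\circ df_2=\eta_1\circ df_1+\eta_3\circ df_3\quad\text{on }\mathrm{Ob}_y.\tag{3}$$

**Lemma 1.** *Let $(f_1,f_3)$ be quasi-smooth, $f_2$ proper, and $\mathcal L$ a line bundle on $\mathfrak Y$. Let $W_k\subset\operatorname{Sing}\mathfrak N_k$ be conical open sets. Suppose that every compatible triple with $\eta_2\in W_2$ has $\eta_1\in W_1$ and $\eta_3\in W_3$. Then $f_{2*}(f_1^*\mathcal E_1\otimes f_3^*\mathcal E_3\otimes\mathcal L)$ descends to a functor*
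$$D(\mathfrak N_1,W_1)\times D(\mathfrak N_3,W_3)\to D(\mathfrak N_2,W_2).$$

*Proof.* We must show that the product lies in $\mathcal C(W_2)$ if $\mathcal E_1\in\mathcal C(W_1)$ or $\mathcal E_3\in\mathcal C(W_3)$. By symmetry, assume the former. Fix a chart $\operatorname{Spec}A_2$ of $\mathfrak N_2$ and a homogeneous $g\in R_{A_2}$ vanishing outside $W_2$.

*Reduction to rings.* On this chart the product is a complex of global sections on the quasi-compact separated derived scheme $\operatorname{Spec}A_2\times_{\mathfrak N_2}\mathfrak Y$. By naturality, the $A_2$-modules on which $g$ is nilpotent are closed under shifts and cones. By Mayer–Vietoris we may therefore replace this scheme by an affine open $\operatorname{Spec}C$ on which $\mathcal L$ is trivial and $f_1,f_3$ lift to charts $\operatorname{Spec}A_1,\operatorname{Spec}A_3$.

Take $C$ semi-free over $A_1\otimes A_2\otimes A_3$, and represent $\mathcal E_1,\mathcal E_3$ by semi-free modules $M_1,M_3$. We must show that $g$ is nilpotent on the semi-free $A_2$-module
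$$M=C\otimes_{A_1\otimes A_3}(M_1\otimes M_3).$$
The rings $H^0C$ and $R_{A_2}$ act on $M\in D(A_2)$. So do $R_{A_1}$ and $R_{A_3}$, through $M_1$ and $M_3$. These actions commute, because that of $R_{A_2}$ is central and the others act on separate factors. We obtain an action of the finitely generated $\mathbb C$-algebra
$$R=H^0C\otimes_{H^0(A_1\otimes A_2\otimes A_3)}(R_{A_1}\otimes R_{A_2}\otimes R_{A_3}),$$
whose points are the tuples $(y,\eta_1,\eta_2,\eta_3)$ with $y\in\operatorname{Spec}C$. Let $J\subset R$ be the kernel of the action.

*The chain rule.* Let $\theta$ be a closed derivation of $C$ of degree $1$. Its restriction to $A_k$ is determined by its values on the Koszul generators. So $\theta|_{A_k}=\sum_l c_{kl}\theta_{kl}$, with $c_{kl}\in C^0$ and degree $1$ derivations $\theta_{kl}$ of $A_k$, which are closed for degree reasons. This sum defines an element $\theta_k\in R$, with value $\eta_k(df_k(\theta_y))$ at $(y,\eta_1,\eta_2,\eta_3)$.

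Let $\nabla$ be the $\theta$-connection on $M$ that kills the $C$-basis coming from $M_1$ and $M_3$. We compute $[d,\nabla]$ in two ways.

- It is obtained by applying $\theta$ to the matrix of $d_{M_1}\otimes1+1\otimes d_{M_3}$. So it is the action of $\theta_1+\theta_3$.
- Choose $\theta_{2l}$-connections $\nabla_l$ on the $A_2$-module $M$. Then $\nabla-\sum_l c_{2l}\nabla_l$ is $A_2$-linear, and it is a homotopy between $[d,\nabla]$ and the action of $\theta_2$.

Hence $\theta_2-\theta_1-\theta_3\in J$.

*Conclusion.* Since $H^1$ is the top cohomology of $\mathbb T_C$, the classes $\theta_y$ fill $\mathrm{Ob}_y$. So at every point of the zero set of $J$ the triple is compatible. At such a point we also have $\eta_1\notin W_1$, because $J$ contains the annihilator of $M_1$ in $R_{A_1}$. By hypothesis $\eta_2\notin W_2$, so $g$ vanishes there. By the Nullstellensatz, a power of $g$ lies in $J$. ∎

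**Lemma 2.** *If Higgs fields $\phi_1,\phi_2,\phi_3$ are compatible at $F_\bullet\in\mathfrak M^{\rm ext}$, then $\phi_2i=i\phi_1$ and $j\phi_2=\phi_3j$. Thus the sheaves $E_k=(F_k,\phi_k)$ on $X$ form an exact sequence $0\to E_1\to E_2\to E_3\to0$.*

*Proof.* For $u\in\operatorname{Ext}^2(F_2,F_1)$, consider the composite of maps of cofibre sequences
$$F_\bullet\xrightarrow{(i,1,0)}(F_2=F_2\to0)\xrightarrow{\ u\ }(F_1=F_1\to0)[2]\xrightarrow{(1,i,0)}F_\bullet[2].$$
Its components are $(ui,iu,0)$. By (2) and (3), $\operatorname{tr}(\phi_2iu)=\operatorname{tr}(\phi_1ui)$. By cyclicity of the trace, $\operatorname{tr}((\phi_2i-i\phi_1)u)=0$ for all $u$. Serre duality gives $\phi_2i=i\phi_1$.

For $u\in\operatorname{Ext}^2(F_3,F_2)$, the composite
$$F_\bullet\xrightarrow{(0,j,1)}(0\to F_3=F_3)\xrightarrow{\ u\ }(0\to F_2=F_2)[2]\xrightarrow{(0,1,j)}F_\bullet[2]$$
has components $(0,uj,ju)$. So $\operatorname{tr}((j\phi_2-\phi_3j)u)=0$ for all $u$, and $j\phi_2=\phi_3j$. ∎

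**Proof of Theorem A.** Choose $\mathfrak M(v_2)^{\rm fin}$. Its preimage $\mathfrak Y\subset\mathfrak M^{\rm ext}$ is of finite type, so we can choose $\mathfrak M(v_1)^{\rm fin}$ and $\mathfrak M(v_3)^{\rm fin}$ to contain its images. The restriction of (1) to $\mathfrak M(v_2)^{\rm fin}$ is computed on $\mathfrak Y$. By Lemmas 1 and 2, it descends provided that, in an exact sequence with classes $v_k$, semistability of $E_2$ implies that of $E_1$ and $E_3$.

This is standard. Put $\epsilon(E)=P_E-r_E\bar\chi$, where $r_E$ is the coefficient of $m^{\deg\bar\chi}$ in $P_E$. The function $\epsilon$ is additive and vanishes on each $E_k$. The sheaf $E_k$ is semistable if and only if $\epsilon(E')\le0$ at $m\gg0$ for every subsheaf $E'$; this condition includes purity. Now a subsheaf of $E_1$ is a subsheaf of $E_2$, and a subsheaf of $E_3$ has the same $\epsilon$ as its preimage in $E_2$.

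The descended functor is exact in each variable, so it gives a product on K-groups. Any three objects of DT categories are represented by complexes on finite type opens as large as we like. Associativity is therefore inherited from (1). ∎

## 4. The action on stable pairs

Let $\mathfrak M^\dagger(\beta,n)$ be the derived stack of pairs $\xi:\mathcal O_S\to F$, where $F$ has dimension at most $1$, curve class $\beta$ and Euler characteristic $n$. Its tangent complex relative to $\mathfrak M$ is $R\Gamma(F)$. As $H^2(F)=0$, it is quasi-smooth and
$$H^1(F)\to\mathrm{Ob}_{(F,\xi)}\to\mathrm{Ob}_F\to0\tag{4}$$
is exact.

So the covectors that kill $H^1(F)$ are exactly the Higgs fields. Such a point $(F,\xi,\phi)$ is a pair $\mathcal O_X\to E$, and this is how pairs on $X$ sit in $\operatorname{Sing}\mathfrak M^\dagger$ in [T2]. Those with $E$ pure of dimension $1$ and zero-dimensional cokernel form the conical open set $W^{\rm PT}$. By definition,
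$$\mathcal{PT}(\beta,n)=D(\mathfrak M^\dagger(\beta,n)^{\rm fin},W^{\rm PT}).$$

**Theorem B** ([T1, Theorem 1.2]). *There are functors*
$$\mathcal{PT}(\beta,n)\times\mathcal{DT}(m[\mathrm{pt}])\to\mathcal{PT}(\beta,n+m)$$
*making $\bigoplus_nK(\mathcal{PT}(\beta,n))$ a right module over $\bigoplus_{m\ge0}K(\mathcal{DT}(m[\mathrm{pt}]))$.*

*Proof.* Let $\mathfrak Y$ be the derived stack of sequences $F_\bullet$, with $F_3$ of length $m$, together with a section $\xi$ of $F_1$. Let $f_1,f_2,f_3$ record $(F_1,\xi)$, $(F_2,i\xi)$ and $F_3$. The map $(f_1,f_3)$ is quasi-smooth by base change. The map $f_2$ is proper, since the vanishing of a section in the quotient is a closed condition on a Quot scheme. Choose finite type opens as before.

As in (4), the sequence $H^1(F_1)\to\mathrm{Ob}_y\to\mathrm{Ob}_{F_\bullet}\to0$ is exact. For a compatible triple, restricting (3) to $H^1(F_1)$ gives
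$$\eta_1|_{H^1(F_1)}=\eta_2|_{H^1(F_2)}\circ H^1(i).$$
Since $H^1(i)$ is onto, $\eta_1$ is a Higgs field if and only if $\eta_2$ is. In that case the three Higgs fields are compatible at $F_\bullet$. Lemma 2 then gives $\mathcal O_X\to E_1\subset E_2$ with $E_2/E_1$ zero-dimensional. Hence
$$\eta_2\in W^{\rm PT}\ \Longrightarrow\ \eta_1\in W^{\rm PT},\quad\text{and conversely if $F_2$ is pure.}\tag{5}$$
Every zero-dimensional sheaf is semistable, so Lemma 1 gives the functors. By base change, both sides of the module axiom are computed on the stack of flags $\mathcal O_S\to F\subset F'\subset F''$. ∎

## 5. The commutator formula

### The operators

Let $\mathfrak P\subset\coprod_n\mathfrak M^\dagger(\beta,n)$ be the open substack where $F$ is pure of dimension $1$. Let $\mathcal F$ be the universal sheaf and $p:\mathfrak P\times S\to\mathfrak P$ the projection.

The Hecke stack $\mathfrak H$ parametrizes $\mathcal O_S\to F_1\subset F_2$ with $F_2$ pure and $F_2/F_1=L\otimes\mathcal O_x$, for a line $L$ and a point $x\in S$. Precisely, it is the pure locus in the base change of $\mathfrak Y$ along $S\times B\mathbb G_m\to\mathfrak M([\mathrm{pt}])$. Let $\pi_1,\pi_2:\mathfrak H\to\mathfrak P$ be the projections. A subscript $x$ on a complex denotes pull-back along the point $x$.

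Given $(F_2,\xi,x)$, a point of $\mathfrak H$ is a surjection $\operatorname{cone}(\xi)_x\to L$. Given $(F_1,\xi,x)$, it is an extension class
$$L\to\operatorname{RHom}(\mathcal O_x,F_1)[1]=(F_1\otimes\omega^{-1})_x[-1],$$
and purity of $F_2$ says that this class is nonzero. Both descriptions hold in derived families. So, over $\mathfrak P\times S$,
$$\begin{aligned}\mathfrak H&=\mathbb P(\operatorname{cone}\xi),&\mathcal O(1)&=L,&&\text{via }(\pi_2,x),\\ \mathfrak H&=\mathbb P(\mathcal F^\vee\otimes\omega[1]),&\mathcal O(1)&=L^{-1},&&\text{via }(\pi_1,x).\end{aligned}\tag{6}$$
Pure one-dimensional sheaves have projective dimension $1$. Generating $\mathcal F(m)$ by global sections therefore presents both complexes, over finite type opens, by vector bundles in degrees $-1$ and $0$. In particular $\pi_1$ and $\pi_2$ are proper and quasi-smooth.

For $\mathcal E\in D^b_{\rm coh}(S)$ and $k\in\mathbb Z$, Toda's operators are
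$$\begin{aligned}\mu^+_{\mathcal E,k}&=\pi_{2*}\big(\pi_1^*(-)\otimes L^k\otimes\mathcal E_x\big),\\ \mu^-_{\mathcal E,k}&=\pi_{1*}\big(\pi_2^*(-)\otimes L^k\otimes(\mathcal E\otimes\omega\otimes\det\mathcal F_1)_x\big)[1].\end{aligned}$$
By base change, the first is an instance of the action in Theorem B.

Both descend to the PT categories. Since $S\times B\mathbb G_m$ is smooth, the obstruction space of $\mathfrak H$ maps onto $\ker df_3\subset\mathrm{Ob}_y$. So any $\eta_1,\eta_2$ with $\eta_1\circ d\pi_1=\eta_2\circ d\pi_2$ extend to a compatible triple on $\mathfrak Y$. By (5), $\eta_1\in W^{\rm PT}$ if and only if $\eta_2\in W^{\rm PT}$. Thus Lemma 1, with $\mathfrak N_3=W_3=S$, applies to $\mathfrak H$ in both directions.

Put $\mu^\pm_{\mathcal E}(z)=\sum_k\mu^\pm_{\mathcal E,k}z^{-k}$ and $\delta(z)=\sum_{k\in\mathbb Z}z^k$. For a perfect complex $\mathcal V$ of rank $r$, the expansions of $\wedge^\bullet(\mathcal V/z)$ at $\infty$ and $0$ are
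$$\Lambda^+(\mathcal V/z)=\sum_{i\ge0}(-z)^{-i}\wedge^i\mathcal V,\qquad \Lambda^-(\mathcal V/z)=(-z)^{-r}\det\mathcal V\sum_{i\ge0}(-z)^i\wedge^i\mathcal V^\vee.$$
Both are multiplicative in $\mathcal V$. Put
$$a^\pm(z)=(1-z^{-1})\Lambda^\pm(-\mathcal F/z),\qquad b^\pm(z)=\Lambda^\pm(\mathcal F/(qz)),\qquad h^\pm=a^\pm b^\pm.$$
Here $q=[\omega]$. Quotients by $q-1$ are formed with $q$ an indeterminate, which is specialized afterwards. Note that $h^+=h^-$ at $q=1$.

**Theorem C.** *For every $\alpha\in\bigoplus_nK(\mathcal{PT}(\beta,n))$,*
$$[\mu^+_{\mathcal E}(z),\mu^-_{\mathcal E'}(w)]\,\alpha=\alpha\cdot p_*\left(\mathcal E\,\mathcal E'\,\omega\;\delta\Big(\frac wz\Big)\frac{h^+(z)-h^-(w)}{q-1}\right).$$

### Pushing forward to the source

Write $G(-)=K(D^b_{\rm coh}(-))$. For a finite type stack this group depends only on the classical truncation. The two fibre squares of $\mathfrak H$ over $\mathfrak P$ are
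$$Z^\downarrow=\{F\supset_yF_-\subset_xF'\},\qquad Z^\uparrow=\{F\subset_xF_+\supset_yF'\},$$
where we suppress the sections. Let $s$ and $t$ be the maps to $\mathfrak P$ recording $F$ and $F'$. Let $L$ and $L'$ be the lines at $x$ and $y$, and put
$$\kappa=-\delta(L/z)\,\delta(L'/w)\,\mathcal E_x\,(\mathcal E'\omega\det\mathcal F)_y.$$
Modifications at a point do not change $\det\mathcal F$, because $\det\mathcal O_\Delta$ is trivial on $S\times S$. By base change, $\mu^+\mu^-\alpha$ and $\mu^-\mu^+\alpha$ are therefore $t_*(s^*\alpha\cdot\kappa)$, computed on $Z^\downarrow$ and $Z^\uparrow$ respectively.

**Lemma 3.** *Let $V\subset\mathfrak P$ be a finite type open substack, and let $\alpha$ be a $G$-theory class on a sufficiently large one. Then, coefficientwise in $G(V)$,*
$$t^\downarrow_*(s^*\alpha\cdot\kappa)-t^\uparrow_*(s^*\alpha\cdot\kappa)=\alpha\cdot(s^\downarrow_*\kappa-s^\uparrow_*\kappa).$$

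*Proof.* Each $Z$ contains the diagonal $\mathfrak H$ as a closed substack, and $s=t$ on it. We first identify the two complements.

A point of $Z^\uparrow$ is off the diagonal exactly when $F+F'=F_+$. This says that the homotopy pull-back $F\times_{F_+}F'$ is a sheaf, necessarily pure. A point of $Z^\downarrow$ is off the diagonal exactly when $x\ne y$ or the two extension classes are linearly independent. This says that no length one subsheaf of $\mathcal O_x\oplus\mathcal O_y$ lifts to the push-out $F\sqcup_{F_-}F'$, that is, the push-out is pure.

In a stable $\infty$-category, pull-back squares and push-out squares coincide, and their parallel arrows have the same cone. So both complements are the same derived stack $U$ of bicartesian squares of Hecke modifications. This identification respects $s$, $t$ and $\kappa$.

Let $Q$ be the classical stack of all commutative squares $F_-\subset F,F'\subset F_+$ of colength one inclusions of pure pairs. It is closed in the truncation of the tower $\{F_-\subset F\subset F_+\supset F'\}$. Hence it is proper over $\mathfrak P$, and so over both $Z$'s. Over $U$ the fourth corner must be the pull-back or push-out, because a generic isomorphism between pure sheaves of the same class is an isomorphism. Thus the two preimages of $U$ in $Q$ coincide and map isomorphically to $t_0U$.

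Now replace each stack by its finite type open part $s^{-1}V\cup t^{-1}V$. Let $s_*$ and $t_*$ denote push-forward to $V$ from $s^{-1}V$ and $t^{-1}V$. The homomorphism
$$t_*-s_*:G(Z)\to G(V)$$
kills classes coming from the diagonal. By the localization sequence, it factors through $G(U)$.

The resulting map $G(U)\to G(V)$ is the same for $Z^\downarrow$ and $Z^\uparrow$. Indeed, extend a class on $U$ to a class $c\in G(Q)$. Its push-forward to either $Z$ extends the given class, so both maps give $t_*c-s_*c$.

The two classes $s^*\alpha\cdot\kappa$ agree on $U$, so they have the same image under $t_*-s_*$. The lemma follows from the projection formula $s_*(s^*\alpha\cdot\kappa)=\alpha\cdot s_*\kappa$. ∎

### Proof of Theorem C

Every class in $K(\mathcal{PT}(\beta,n))$ comes from $G$ of any sufficiently large finite type open of $\mathfrak P$. By Lemma 3 it remains to compute $s_*^\downarrow\kappa-s_*^\uparrow\kappa$. We use two general formulas.

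First, let $\mathcal V$ be a complex of vector bundles in degrees $-1$ and $0$. Push-forward from $\mathbb P(\mathcal V)$ sends $\delta(\mathcal O(1)/z)$ to $\Lambda^+(-\mathcal V/z)-\Lambda^-(-\mathcal V/z)$. This is the projective bundle formula for $\mathbb P(\mathcal V^0)$, multiplied by the Koszul class of $\mathbb P(\mathcal V)\subset\mathbb P(\mathcal V^0)$; see [N1, §5]. Applied to (6), it gives
$$(\pi_2,x)_*\delta(L/z)=a^+(z)-a^-(z),\qquad(\pi_1,x)_*\delta(L/z)=-\frac{b^+(z)-b^-(z)}{\det\mathcal F}.\tag{7}$$

Second, on $S\times S$ one has [N1, (3.5), (3.6)]
$$\zeta(u):=\wedge^\bullet(-u\,\mathcal O_\Delta)=1+\frac{u\,[\mathcal O_\Delta]}{(1-u)(1-qu)}.$$
In particular $\zeta(u)=\zeta(1/(qu))$. Let $\zeta_0$ and $\zeta_\infty$ be the expansions of $\zeta(z/w)$ at $z/w=0$ and $z/w=\infty$. Partial fractions give
$$\zeta_\infty-\zeta_0=[\mathcal O_\Delta]\,\frac{\delta(z/w)-\delta(qz/w)}{q-1}.\tag{8}$$

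Push $\delta(L/z)\delta(L'/w)$ forward along $(s,x,y):Z\to\mathfrak P\times S\times S$ by applying (7) twice, forgetting first $F'$ and then $F_\mp$. Between the two steps use
$$(\mathcal F_-)_x=\mathcal F_x-L'\mathcal O_\Delta,\qquad(\mathcal F_+)_y=\mathcal F_y+L\mathcal O_\Delta,$$
and use the remaining delta function to replace $L'$ by $w$, or $L$ by $z$. Write $b^\pm=b^\pm_x(z)$ and $a^\pm=a^\pm_y(w)$. Apart from the common factor $-(\det\mathcal F_x)^{-1}$, the results are
$$Z^\downarrow:\ (b^+\zeta_\infty-b^-\zeta_0)(a^+-a^-),\qquad Z^\uparrow:\ (b^+-b^-)(a^+\zeta_0-a^-\zeta_\infty).$$
Every coefficient in these products is a finite sum. Their difference is
$$(b^+a^+-b^-a^-)(\zeta_\infty-\zeta_0).$$

Substitute (8). The factor $[\mathcal O_\Delta]$ sets $x=y$. The term with $\delta(qz/w)$ vanishes, because $b^\pm(z)a^\pm(qz)=1-(qz)^{-1}$ for both signs, identically in $q$. What remains is
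$$\Delta_*\left(\delta(z/w)\,\frac{h^+(z)-h^-(z)}{q-1}\right).$$
Multiply by the common factor and by the remaining factor $-\mathcal E_x(\mathcal E'\omega\det\mathcal F)_y$ of $\kappa$. The signs and determinants cancel on the diagonal. Pushing forward to $\mathfrak P$ gives the formula. ∎
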